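\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\PM}{\textup{\textsc{\#PerfectMatchings}}}
\newcommand{\EV}{\textup{\textsc{\#EightVertex}}}
\newcommand{\dSUM}{\textup{\texttt{$d$-SUM}}}
\newcommand{\SQSUM}{\textup{\texttt{SQ-SUM}}}
\newcommand{\AP}{\le_{\textup{AP}}}
\newcommand{\npm}{\operatorname{pm}}

\title{Direct reductions between perfect matchings\\ and the eight-vertex model}
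\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Liu proved that approximating the eight-vertex model on 4-regular graphs is at least as hard as approximately counting perfect matchings in one region of parameters, and no harder in another. They also determined the functions computed by nonnegatively weighted 4-ary matchgates. We give short, self-contained proofs of all three results.

For hardness, we take a medial graph and replace each vertex by a chain. The normalized partition function then differs from the number of perfect matchings by an exponentially small amount. No holographic transformation, Ising model or recursive gadget is needed. For the other two results, we give explicit edge weights for a five-vertex matchgate of McQuillan. One formula covers both parities and all boundary cases, and replaces the polyhedral arguments of the earlier proofs.
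\end{abstract}

\section{Introduction}\label{sec:intro}

The eight-vertex model assigns weights to the orientations of a 4-regular graph $H$. The four edge-ends at each vertex are labeled $1,\dots,4$. An orientation is recorded at a vertex by a string $x\in\{0,1\}^4$, where $x_i=1$ if end $i$ points away from the vertex. Given parameters $a,b,c,d\ge0$, the vertex has weight $f(x)$, where
\begin{equation}\label{eq:f}
\begin{aligned}
f(0011)&=f(1100)=a, &\qquad f(0110)&=f(1001)=b,\\
f(0101)&=f(1010)=c, & f(0000)&=f(1111)=d,
\end{aligned}
\end{equation}
and $f$ vanishes on strings of odd Hamming weight. So only \emph{even orientations}, those with all out-degrees even, contribute. The weight of an orientation is the product of its vertex weights, and the \emph{partition function} $Z(H;a,b,c,d)$ is the total weight of all orientations. We write $\EV(a,b,c,d)$ for the problem of computing it, and $\PM$ for the problem of computing the number $\npm(G)$ of perfect matchings of a graph $G$.

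The model comes from statistical physics~\cite{Bax82}. Its exact complexity was classified by Cai and Fu~\cite{CF17}. The study of its approximation complexity was begun by Cai, Liu, Lu and Yu~\cite{CLLY20}, and involves two regions of nonnegative parameters:
\begin{itemize}[itemsep=0pt]
\item $\dSUM$, where $a+d\le b+c$, \ $b+d\le a+c$ \ and \ $c+d\le a+b$;
\item $\SQSUM$, where none of $a^2,b^2,c^2,d^2$ exceeds the sum of the other three.
\end{itemize}
They gave a fully polynomial randomized approximation scheme (FPRAS) on the intersection of these regions. Cai and Liu~\cite{CL20} then related each region to perfect matchings by an approximation-preserving reduction. This paper gives simpler proofs of their theorems.

\begin{theorem}[{\cite[Theorem 1.1 and Remark 1.2]{CL20}}]\label{thm:hard}
Let $a,b,c\ge 0$, at most one of them zero, and let $d>0$. If $(a,b,c,d)\notin\dSUM$, then
\[\PM\AP\EV(a,b,c,d).\]
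\end{theorem}

The original proof applies a holographic transformation and then invokes the equivalence, due to Goldberg and Jerrum~\cite[Lemma 7]{GJ08}, between $\PM$ and an Ising model with a negative parameter. To reach that model it must approximate the even-parity function to exponential precision. This takes a recursion alternating two gadgets, a convergence analysis, and a separate case analysis to start the recursion.

Our proof, in Section~\ref{sec:hard}, is one construction with nonnegative weights throughout. After relabeling we have $a+d>b+c$, and there are three steps.
\begin{enumerate}[(1),itemsep=0pt]
\item A long chain of vertices acts as a single vertex at which $a$ and $d$ are almost equal, and $b$ and $c$ are much smaller.
\item In an even orientation of a medial graph, the vertices of type $b$ or $c$ form a subgraph of the original graph with prescribed degree parities.
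\item The smallest such subgraphs are the perfect matchings, and by (1) they all have almost the same weight.
\end{enumerate}
Chains occur in~\cite[Appendix B]{CL20} as a preprocessing step, and our medial graph is a version of the crossing-circuit construction in~\cite[Lemma 3.3]{CL20}. Extracting perfect matchings from a sum over parity-constrained subgraphs is also a known device: it underlies the Ising result of~\cite{GJ08} and appears in~\cite[Appendix D]{TBP26}. The new point is that it can be applied to the orientations themselves. The even-parity function is then never needed.

\begin{theorem}[{\cite[Theorem 1.2]{CL20}}]\label{thm:easy}
If $(a,b,c,d)\in\SQSUM$, then
\[\EV(a,b,c,d)\AP\PM.\]
\end{theorem}

This follows from a characterization of 4-ary matchgates (Theorem~\ref{thm:gates}), which we prove in full in Section~\ref{sec:easy}. Cai and Liu use separate matchgates for the boundary and the interior of the region, a lemma on Minkowski sums of polyhedra, and further modifications for zero entries. The closest earlier argument is that of McQuillan~\cite[Section 7.3]{McQ13}. In studying functions of arity three, he realizes 4-ary functions by a weighted clique on five vertices, and shows by Farkas' lemma that suitable weights exist. We use his graph and his weights on the four central edges. Our contribution here is a formula for the remaining weights, which reduces the proof to checking four identities.

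\begin{corollary}[{\cite[Corollary 1.3]{CL20}}]
For positive parameters in $\SQSUM\setminus\dSUM$, the problems $\EV(a,b,c,d)$ and $\PM$ are AP-interreducible.
\end{corollary}

A recent preprint of OpenAI~\cite{OAI26}, simplified by Liu and Meng~\cite{LM26}, gives an FPRAS for $\PM$. With that algorithm, Theorem~\ref{thm:easy} yields an FPRAS on all of $\SQSUM$, and Theorem~\ref{thm:hard} follows formally from a reduction that ignores its oracle. We do not use this much deeper result. Both reductions below are deterministic and make one oracle call, so they also transfer deterministic approximation schemes. Our proofs rely on no outside theorem.

\section{Preliminaries}\label{sec:prelim}

As in the constructions of~\cite{CL20}, a 4-regular graph may have loops and parallel edges, and a loop has two orientations. The weights $a,b,c$ in~\eqref{eq:f} correspond to the three ways of splitting $\{1,2,3,4\}$ into two pairs. Hence relabeling the edge-ends permutes $a,b,c$ arbitrarily and fixes $d$. We write $\bar x$ for the complement of a bit or string $x$, and $e_i$ for the $i$-th unit vector in $\{0,1\}^4$.

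An \emph{approximation-preserving reduction}~\cite{DGGJ04} $A\AP B$ is a randomized algorithm that, given an instance and $0<\varepsilon<1$, approximates $A$ within relative error $\varepsilon$ with probability at least $3/4$. It runs in time polynomial in the input size and $1/\varepsilon$, and may call an approximation oracle for $B$ with inverse-polynomial error tolerance.

The parameters are fixed reals. As usual, we take them to be computable to within $\eta$ in time polynomial in $1/\eta$. Some such convention is necessary for Theorem~\ref{thm:easy}, because the values of $Z$ on small graphs determine the parameters. Theorem~\ref{thm:hard} holds without it (Remark~\ref{rem:reals}).

\section{\textsc{\#PerfectMatchings}-hardness}\label{sec:hard}

Assume the hypotheses of Theorem~\ref{thm:hard}, and relabel so that $a\ge b,c$. Then $a+d\le b+c$ would imply the other two inequalities of $\dSUM$. So $a+d>b+c>0$ and $a,d>0$, which gives
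\[
\theta:=\frac{\max\{|a-d|,\ b+c\}}{a+d}<1 .
\]
Lemma~\ref{lem:chain} computes the weights of a chain, Lemma~\ref{lem:joins} describes the even orientations of a medial graph, and Lemma~\ref{lem:estimate} combines the two.

A \emph{$k$-chain} is a row of $k$ vertices in which ends $3,4$ of each vertex are joined to ends $1,2$ of the next, in that order. Ends $1,2$ of the first vertex and ends $3,4$ of the last remain free.

\begin{lemma}\label{lem:chain}
After summing over the orientations of its internal edges, a $k$-chain acts as a single vertex with nonnegative parameters $(a_k,b_k,c_k,d_k)$ given by
\[a_k\pm d_k=(a\pm d)^k,\qquad b_k\pm c_k=(b\pm c)^k.\]
\end{lemma}

\begin{proof}
The two ends of an edge carry opposite bits. So the chain is described by the $k$-th power of the matrix with entries $T_{x_1x_2,\,y_1y_2}=f(x_1,x_2,\bar y_1,\bar y_2)$. In the order $00,11,01,10$, this matrix is block diagonal with blocks
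$\left[\begin{smallmatrix}a&d\\ d&a\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}b&c\\ c&b\end{smallmatrix}\right]$.
Powers of these blocks have the same form, and their eigenvalues on $(1,\pm1)$ are $(a\pm d)^k$ and $(b\pm c)^k$.
\end{proof}

Let $G$ be a loopless graph with an even number $n\ge2$ of vertices. If some vertices have even degree, join all of them to one new vertex. Call the result $G^+$, and let it have $N$ vertices and $m$ edges. Since $n$ is even, the vertices of odd degree in $G^+$ are exactly those of $G$. A \emph{join} is a set $S\subseteq E(G^+)$ such that $\deg_S(v)\equiv\deg_{G^+}(v)\pmod 2$ for all $v$. A join touches every vertex of $G$, so
\begin{equation}\label{eq:min}
\text{every join has at least $n/2$ edges, and those with $n/2$ are the perfect matchings of $G$.}
\end{equation}

The \emph{medial graph} $H$ has vertex set $E(G^+)$. For each vertex $v$ of $G^+$, it contains a cycle $R_v$ that visits the edges at $v$ in an arbitrary order. We call $R_v$ a \emph{ring}; it is a loop if $v$ has degree one. Distinct rings share no edge, and $H$ has no other edges. Each vertex $uv$ of $H$ lies on exactly two rings, so $H$ is 4-regular. At $uv$, label the two ends from one ring $1,2$ and those from the other ring $3,4$.

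In an orientation of $H$, a ring \emph{passes} one of its vertices if one of its two ends there points in and the other points out. Otherwise the ring \emph{turns} there. By~\eqref{eq:f}, an orientation is even exactly when, at every vertex, either both rings pass (type $b$ or $c$) or both rings turn (type $a$ or $d$). For an even orientation $\tau$, let $S(\tau)\subseteq E(G^+)$ be the set of vertices of $H$ at which both rings pass.

\begin{lemma}\label{lem:joins}
The set $S(\tau)$ is always a join. Each join arises from exactly $2^N$ even orientations, which are obtained from one another by reversing whole rings.
\end{lemma}

\begin{proof}
The condition $S(\tau)=S$ prescribes, separately for each ring $R_v$, the $\deg_{G^+}(v)-\deg_S(v)$ vertices at which it turns. If this number is odd, $R_v$ has no such orientation. If it is even, $R_v$ has exactly two, each the reverse of the other.
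\end{proof}

Let $H_k$ be obtained from $H$ by replacing every vertex with a $k$-chain, and put
\[
p=\tfrac12(a+d)^k,\qquad q=\tfrac12(b+c)^k,\qquad \Lambda=2^N p^{\,m-n/2}\,q^{\,n/2}.
\]

\begin{lemma}\label{lem:estimate}
For every $k\ge1$,
\[\left|\frac{Z(H_k;a,b,c,d)}{\Lambda}-\npm(G)\right|\le 4^m\theta^k.\]
\end{lemma}

\begin{proof}
Write $\delta=\theta^k<1$. By Lemma~\ref{lem:chain}, $Z(H_k;a,b,c,d)=Z(H;a_k,b_k,c_k,d_k)$, and
\[
(1-\delta)p\le a_k,d_k\le(1+\delta)p,\qquad b_k+c_k=2q,\qquad q\le\delta p .
\]
By Lemma~\ref{lem:joins}, this partition function is $\sum_S W(S)$, where $S$ ranges over joins and $W(S)$ is the total weight of the $2^N$ orientations with $S(\tau)=S$.

Suppose $S$ is a perfect matching of $G$. Pick one of its $2^N$ orientations at random by tossing a fair coin for each ring. The weight at $uv\in S$ depends only on the coins of $R_u$ and $R_v$, and reversing either ring exchanges $b_k$ and $c_k$. So this weight has mean $q$. The edges of $S$ are disjoint, so these $n/2$ weights are independent and their product has mean $q^{n/2}$. Each of the other $m-n/2$ weights always lies between $(1-\delta)p$ and $(1+\delta)p$. Hence
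\[
(1-\delta)^m\le W(S)/\Lambda\le(1+\delta)^m,\qquad\text{and so}\qquad |W(S)/\Lambda-1|\le2^m\delta .
\]

Every other join has $|S|\ge n/2+1$ by~\eqref{eq:min}, and therefore
\[
0\le W(S)\le 2^N(2p)^{m-|S|}(2q)^{|S|}=\Lambda\,2^m(q/p)^{|S|-n/2}\le\Lambda\,2^m\delta .
\]
There are at most $2^m$ joins, and adding their errors proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Loops can be deleted from the input $G$, and the problem is trivial if $n$ is odd or zero. Otherwise choose $k=O(m+\log(1/\varepsilon))$ with $4^m\theta^k\le\varepsilon/10$. The graph $H_k$ has $km$ vertices. One oracle call gives a number $Y$ within relative error $\varepsilon/10$ of $Z(H_k;a,b,c,d)/\Lambda$.

Now apply Lemma~\ref{lem:estimate}. If $\npm(G)=0$, then $Y<1/2$. If $\npm(G)\ge1$, then $Y$ is within relative error $\varepsilon/4$ of $\npm(G)$, and in particular $Y>1/2$. Output $0$ in the first case and $Y$ in the second.
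\end{proof}

\begin{remark}\label{rem:reals}
To evaluate $\Lambda$, the reduction needs the parameters only to inverse-polynomial accuracy. If they are not efficiently computable, further oracle calls supply this. The three labelings of a vertex with two loops give $Z=2(b+c)$, $2(a+c)$ and $2(a+b)$. Two vertices with equally labeled ends joined give $Z=2(a^2+b^2+c^2+d^2)$. So Theorem~\ref{thm:hard} holds for arbitrary real parameters satisfying its hypotheses.
\end{remark}

\section{\textsc{\#PerfectMatchings}-easiness}\label{sec:easy}

We first determine which 4-ary functions can be simulated by perfect matchings, and then deduce Theorem~\ref{thm:easy}. In this section $f$ may be any function $\{0,1\}^4\to\mathbb R_{\ge0}$.

\begin{definition}
A \emph{4-ary matchgate} is a graph, not necessarily planar, with nonnegative edge weights and four dangling edges of weight one, labeled $1,\dots,4$. A perfect matching is a set of edges covering each vertex exactly once. Its weight is the product of its edge weights, and its \emph{boundary} $x\in\{0,1\}^4$ has $x_i=1$ exactly when it contains dangling edge $i$. The matchgate \emph{realizes} $f$ if, for every $x$, the perfect matchings with boundary $x$ have total weight $f(x)$.
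\end{definition}

\begin{notation}
The eight strings of a given parity form four complementary pairs $\{x,\bar x\}$. Let $\mathcal S$ be the set of functions $f$ supported on strings of one parity, such that none of the four products $f(x)f(\bar x)$ for that parity exceeds the sum of the other three. This is the set $\mathcal S^{\mathrm E}_{\le^2}\cup\mathcal S^{\mathrm O}_{\le^2}$ of~\cite{CL20}.
\end{notation}

\begin{theorem}[{\cite[Theorem 4.1]{CL20}}]\label{thm:gates}
A function is realized by a 4-ary matchgate if and only if it lies in $\mathcal S$.
\end{theorem}

The two directions are Lemmas~\ref{lem:realize} and~\ref{lem:tight}.

\begin{lemma}\label{lem:realize}
Every $f\in\mathcal S$ is realized by a matchgate with at most nine vertices.
\end{lemma}

\begin{proof}
A matchgate with an isolated vertex realizes $0$, so assume $f\neq0$. Permuting or negating inputs preserves $\mathcal S$. It also preserves realizability, since placing a new vertex on a dangling edge negates that input.

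Among the strings with $f(x)>0$, choose one maximizing $f(x)f(\bar x)$, and negate inputs so that it becomes $\bar e_1$. Now $f$ is supported on the odd strings, which are the $e_i$ and $\bar e_i$. Write
\[u_i=f(\bar e_i),\qquad v_i=f(e_i),\qquad \pi_i=u_iv_i.\]
After permuting inputs $2,3,4$, we have $u_1>0$ and $\pi_1\ge\pi_2\ge\pi_3\ge\pi_4$. Put
\[t=\tfrac12(\pi_2+\pi_3+\pi_4-\pi_1).\]
Then $t\ge0$ because $f\in\mathcal S$, and $t\le\pi_3\le\pi_2$ by the ordering. If $t>0$, then $u_2,u_3>0$ and we set $s=t/(u_2u_3)$. If $t=0$, set $s=0$. In both cases
\[u_2u_3s=t,\qquad u_3s\le v_2,\qquad u_2s\le v_3 .\]

Take vertices $0,1,2,3,4$, with dangling edge $i$ at vertex $i$, and eight edges with the nonnegative weights
\[
w_{0i}=u_i\quad(1\le i\le4),\qquad w_{14}=s,\qquad
w_{34}=\frac{v_2-u_3s}{u_1},\qquad w_{24}=\frac{v_3-u_2s}{u_1},\qquad w_{23}=\frac{v_4}{u_1}.
\]
Let $g$ be the function realized. It vanishes on even strings, as there are five vertices. The boundary $\bar e_i$ leaves only vertices $0$ and $i$ to be matched, so $g(\bar e_i)=u_i$. The boundary $e_i$ leaves all vertices except $i$, and summing over the partner of $0$ gives
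\begin{align*}
g(e_1)&=u_2w_{34}+u_3w_{24}+u_4w_{23}=(\pi_2+\pi_3+\pi_4-2t)/u_1=v_1,\\
g(e_2)&=u_1w_{34}+u_3w_{14}=v_2,\\
g(e_3)&=u_1w_{24}+u_2w_{14}=v_3,\\
g(e_4)&=u_1w_{23}=v_4 .
\end{align*}
Thus $g=f$. Undoing the negations adds at most four vertices.
\end{proof}

The converse is the standard path-switching argument; see~\cite[Lemma 28]{McQ13}, \cite[Lemma 56]{BGJRZ17} and~\cite[Lemma 4.4]{CL20}. We include it for completeness.

\begin{lemma}\label{lem:tight}
If a 4-ary matchgate realizes $f$, then $f\in\mathcal S$.
\end{lemma}

\begin{proof}
Every boundary has the same parity as the number of vertices. Let $\mu,\mu'$ be perfect matchings with boundaries $x,\bar x$. Their symmetric difference contains all four dangling edges and has degree $0$ or $2$ at each vertex. So it contains an alternating path $P$ from dangling edge $1$ to some dangling edge $j\ne1$. The perfect matchings $\mu\oplus P$ and $\mu'\oplus P$ have boundaries $x\oplus e_1\oplus e_j$ and its complement. This exchange preserves the product of the two weights. It also preserves the symmetric difference, so it is its own inverse and hence injective. Therefore
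\[
f(x)f(\bar x)\le\sum_{j=2}^4 f(x\oplus e_1\oplus e_j)\,f(\bar x\oplus e_1\oplus e_j),
\]
and the terms on the right are the other three products.
\end{proof}

It remains to substitute the matchgate and remove the weights, which is routine (compare~\cite[Proposition 5]{McQ13}).

\begin{proof}[Proof of Theorem~\ref{thm:easy}]
The four products of the function~\eqref{eq:f} are $a^2,b^2,c^2,d^2$, so Lemma~\ref{lem:realize} gives a matchgate for it. Given a 4-regular graph $H$, replace each vertex by a copy of this matchgate. For each edge of $H$, attach the two corresponding dangling edges to a new vertex. A perfect matching uses exactly one of these two edges, and we regard that side as the tail. So the perfect matchings of the resulting graph have total weight $Z(H;a,b,c,d)$. They all have the same number of edges, say $h=O(|V(H)|)$.

Delete the edges of weight zero. The remaining weights $w$ come from a fixed finite set of positive constants. So for a suitable integer $Q=O(h/\varepsilon)$, we can round each $Qw$ to a positive integer $\ell$ within a factor $e^{\pm\varepsilon/(4h)}$. Replace each edge by $\ell$ internally disjoint paths of length three between its endpoints. The inner vertices of these paths can be matched in one way that covers neither endpoint, in $\ell$ ways that cover both, and in no other way. Hence the new unweighted graph, which has polynomial size, has $Q^hZ(H;a,b,c,d)$ perfect matchings up to a factor $e^{\pm\varepsilon/4}$. Call the oracle with tolerance $\varepsilon/4$ and divide by $Q^h$.
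\end{proof}

\begin{remark}
For rational parameters the weights in Lemma~\ref{lem:realize} are rational. Taking $Q$ to be a common denominator then makes the reduction exact.
\end{remark}

\end{document}
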